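\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title{Iterated minmax for continuous Hamiltonian isotopies:\\ the critical exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei proved that, for a compactly supported $C^2$ Hamiltonian, the iterated minmax converges to the viscosity solution of the Hamilton--Jacobi equation. The iteration makes sense for every path of compactly supported symplectic diffeomorphisms which is continuous in the $C^1$ topology. We show that it converges to the unique viscosity solution, with an explicit rate, if the path is H\"older of exponent larger than $1/3$, and that $1/3$ cannot be lowered in any dimension $d\ge2$. In dimension one it converges for every continuous path.
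\end{abstract}

\noindent{\it Keywords\/}: Hamilton--Jacobi equation, pathwise viscosity solution, iterated minmax, generating family, Hamiltonian isotopy

\section{Introduction}

We study the Cauchy problem
\[
\mbox{(H-J)}\qquad \p_tu+H(t,x,\p_xu)=0,\qquad u(0,\cdot)=v,\qquad x\in\R^d,
\]
with $v$ Lipschitz and no convexity assumption on $H$. Once characteristics cross, two weak solutions are available: the viscosity solution \cite{CL}, and the minmax solution of Chaperon and Sikorav \cite{Ch}, which is read off a generating family. They may differ. Answering a question of Chaperon, Wei \cite{W} proved for $H\in C^2_c$ that if the minmax is restarted at each point of a subdivision $\zeta$ of $[0,T]$, then the resulting \emph{iterated minmax} $u^\zeta$ tends to the viscosity solution as the mesh $|\zeta|$ tends to zero. She gave another proof in dimension one, for $H=H(p)$, by front tracking \cite{W2}. Roos \cite{Ro} replaced the compact support by growth conditions, and Castillo Colmenares \cite{Ca} treated contact Hamiltonians. In these works the Hamiltonian is continuous in time, and the iteration is close to the approximation schemes of Souganidis \cite{So1}.

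The Hamiltonian itself, however, plays no role in the definition of $u^\zeta$. Each step depends only on an increment $\vp_t\circ\vp_s^{-1}$ of the Hamiltonian isotopy. So $u^\zeta$ is defined for any path $t\mapsto\vp_t$ of symplectic diffeomorphisms which is continuous in the $C^1$ topology, even if it has no time derivative. For instance, if $\vp_t$ is the flow of $H(x,p)$ at time $W(t)$, with $W$ continuous, the equation is
\begin{equation}\label{spde}
du+H(x,\p_xu)\circ dW=0 .
\end{equation}
Lions and Souganidis \cite{LS} defined viscosity solutions of such equations. For $x$-dependent $H$, uniqueness has been proved under further assumptions on $H$ or on the path: see \cite[\S9]{So2}, \cite{FGLS} and the summary in \cite{Se1}. For $x$-independent $H$, approximation schemes are studied in \cite{Se2}, and the balance between the regularities of $H$ and $W$ in \cite{LSS}.

\medskip
Our aim is to find how much regularity in time Wei's theorem really needs. Let $N(r)$ be the least number of intervals into which $[0,T]$ can be cut so that the isotopy oscillates by at most $r$, in the $C^1$ sense, on each of them. Wei's hypothesis gives $N(r)=O(r^{-1})$. We prove (Theorem~\ref{main}) that
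\[
N(r)=o(r^{-3})
\]
is enough for the viscosity solution to be unique and to be the limit of $u^\zeta$, and we estimate the error. This covers all H\"older exponents above $1/3$. In particular it covers \eqref{spde} with $W$ Brownian and $H$ merely in $C^2_c$. No condition on $N$ is needed for convergence if $d=1$, or if the path is continuous in the $C^2$ topology.

These results are sharp (Theorem~\ref{counter}). For every $d\ge2$ and $\gamma<1/3$ there is a $\gamma$-H\"older isotopy for which $u^\zeta$ has no limit and the viscosity solution is not unique. For $d\ge4$ this happens for an isotopy which satisfies $N(r)=O(r^{-3})$ and is bounded in $C^2$. We do not decide the borderline case $N(r)=O(r^{-3})$ for $d=2,3$, nor the case of H\"older exponent exactly $1/3$.

The convergence proof transports the penalization of the doubling of variables by the equation itself, an idea of Lions and Souganidis \cite[\S9]{So2}. Our penalization is the generating function of the flow of a fiberwise convex Hamiltonian $K$, and transporting it amounts to composing $K$ with the isotopy. A $C^1$ isotopy destroys convexity at once. We restore it scale by scale, by a chaining argument in the manner of Dudley \cite{Du}, at a cost of order $r^3$ for each of the finest oscillations, of size $r$. The example shows that this cost is real: loops of $C^1$ size $r$ can raise or lower a saddle of curvature $1/r$ by $r^3$.

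\section{Generating families and minmax operators}

We use Euclidean and operator norms, and write $|\cdot|_\infty$ for the supremum norm, $\p v$ for Clarke's derivative, and $\Pi(x,p)=x$. Fix $\Lambda\ge1$ and let $\B\subset T^*\R^d$ be the closed ball of radius $\Lambda$ about $0$. Let $\mathcal G$ be the group of symplectic $C^1$ diffeomorphisms of $T^*\R^d$ equal to the identity outside $\B$. Lipschitz constants $L$ are always taken $\ge\Lambda$, so that $\mathcal G$ preserves $\{|p|\le L\}$.

For $\psi=(X,P)\in\mathcal G$, the continuous form $P\,dX-p\,dx$ is weakly closed. It is therefore the differential of a unique $C^1$ function $A_\psi$ vanishing outside $\B$, the \emph{action}. Actions add under composition, and for a Hamiltonian flow $A=\int(p\cdot\dot x-H)$. Set $\|\psi\|=|D\psi-I|_\infty$. Since $D\psi$ is symplectic and $\p_pA_\psi=P\,\p_pX$, we have
\[
\|\psi^{-1}\|=\|\psi\|,\quad 1+\|\psi\psi'\|\le(1+\|\psi\|)(1+\|\psi'\|),\quad
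|\psi-\mathrm{id}|_\infty\le\Lambda\|\psi\|,\quad |A_\psi|_\infty\le\Lambda^2\|\psi\| .
\]

\subsection{The minmax operator of a symplectic diffeomorphism}

We use the following properties of the homological minmax. They are proved in \cite[\S2.3]{W} for the generating families of that paper, by arguments which use only the form stated here.

\begin{quote}
(M) Let $S_\lambda(\xi)=Q(\xi)+\ell(\lambda,\xi)$, where $Q$ is a nondegenerate quadratic form, $\ell$ is Lipschitz in $\xi$ locally uniformly in $\lambda\in\R^n$, and $\p_\lambda\ell$ is continuous. The minmax $c(\lambda)$ of $S_\lambda$ is a critical value in Clarke's sense. The function $c$ is locally Lipschitz, and $\p c(\lambda)$ lies in the convex hull of the vectors $\p_\lambda\ell(\lambda,\xi)$ with $\xi$ critical for $S_\lambda$.
\end{quote}

If $\|\psi\|<1$, then $(x,p)\mapsto(X,p)$ is a diffeomorphism. The function $\phi(X,p)=A_\psi(x,p)-(X-x)\cdot p$ has compact support and satisfies $d\phi=(P-p)\,dX+(x-X)\,dp$, so it is a $C^2$ generating function of $\psi$. For $v$ Lipschitz, let $R_\psi v(x)$ be the minmax in $(y,p)$ of
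\[
S(x;y,p)=v(y)+(x-y)\cdot p+\phi(x,p).
\]
For a short-time Hamiltonian flow this is Wei's operator.

\begin{prop}\label{props}
Let $\|\psi\|<1$, let $\delta_\psi=|\Pi\psi-\Pi|_\infty$, and let $v,w$ be Lipschitz.
\begin{itemize}
\item[\rm(R1)] $R_\psi v(x)-R_\psi w(x)\le\max\{(v-w)(y):|y-x|\le\delta_\psi\}$.
\item[\rm(R2)] $R_\psi v(x)=v(y)+A_\psi(y,p)$ for some $(y,p)$ with $p\in\p v(y)$ and $\Pi\psi(y,p)=x$.
\item[\rm(R3)] If $v$ is $L$-Lipschitz, so is $R_\psi v$.
\item[\rm(R4)] If $\psi$ is the time-$\tau$ map of a $C^2$ Hamiltonian $H$ supported in $\B$, whose flow stays in $\{\|\cdot\|<1\}$ up to that time, then $|R_\psi v-v|_\infty\le|\tau|\,|H|_\infty$.
\end{itemize}
\end{prop}

\begin{proof}
The critical points of $S(x;\cdot)$ are the pairs $(y,p)$ described in (R2). At such a point $S=v(y)+A_\psi(y,p)$ and $\p_xS=P(y,p)$. So (M), with parameter $x$, gives (R2) and (R3). For (R1), apply (M) to the data $w+\lambda(v-w)$. Applying (M) with $\lambda\phi$ in place of $\phi$ gives $|R_\psi v-v|\le|\phi|_\infty$. This implies (R4), because $\p_\tau\phi=-H(X,P)$ \cite[\S2.1]{W}.
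\end{proof}

By (R1), $R_\psi$ is monotone, nonexpansive and commutes with constants. It is also local, so it extends to locally Lipschitz functions with the same properties. By (R2), for $v$ $L$-Lipschitz,
\begin{equation}\label{small}
|R_\psi v-v|_\infty\le2L\Lambda\|\psi\|,\qquad R_\psi v=v\ \text{ on }\{|x|\ge\Lambda\}.
\end{equation}

\begin{defn}
We say that $\psi$ \emph{carries} $f\in C^2(\R^d)$ if $x\mapsto\Pi\psi(x,df(x))$ is a diffeomorphism. We then define $\psi_*f$ by
$\psi_*f\big(\Pi\psi(x,df(x))\big)=f(x)+A_\psi(x,df(x))$.
\end{defn}

The function $\psi_*f$ is $C^2$, the graph of its differential is the image under $\psi$ of the graph of $df$, and the operation is compatible with composition. If $\|\psi\|<1$ and $\psi$ carries $f$, then $R_\psi f=\psi_*f$ by (R2). Moreover,
\begin{equation}\label{carry}
\|\psi\|\,(1+|D^2f|_\infty)<1\quad\Longrightarrow\quad\psi\text{ carries }f,
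\end{equation}
since the map in question then differs from the identity by a contraction.

\subsection{Generating functions of twist maps}

Let $K^\circ(x,p)=|p|^2/2$. Let $\mathcal K$ be the set of $C^2$ functions $K$ on $T^*\R^d$ such that $K-K^\circ$ has compact support and $|D^2(K-K^\circ)|_\infty\le1/20$.

\begin{lem}\label{twist}
Let $0<\ep\le1/10$. One can attach to each $K\in\mathcal K$ a function $G_K\in C^2(\R^d\times\R^d)$ with
\begin{equation}\label{GK}
\Big|G_K(x,y)-\frac{|x-y|^2}{2\ep}\Big|\le\ep\,|K-K^\circ|_\infty
\end{equation}
and the following property. If $K,K'\in\mathcal K$ and $\|\psi\|\le\ep/10$, there are $C^2$ functions $G',G''$ such that
\[
\psi_*G_K(\cdot,y)=G'(\cdot,y),\qquad \psi_*\big(-G''(x,\cdot)\big)=-G_{K'}(x,\cdot),\qquad |G'-G''|_\infty\le\ep\,|K'\circ\psi-K|_\infty .
\]
The partial Hessians $\p_x^2$ and $\p_y^2$ of all these functions are bounded by $3/\ep$.
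\end{lem}

\begin{proof}
Let $\beta_K^a$ be the flow of $K$, and let $E(x,p)=(p,0)$, so that $E^2=0$. For $0\le a\le\ep$, Duhamel's formula gives $|D\beta_K^a-(I+aE)|\le a/10$. Put
\[
\Gamma_a=\beta_{K'}^{a}\circ\psi\circ\beta_K^{\ep-a}:\ (y,p)\mapsto(X,P).
\]
The three derivatives, and their approximations $I+aE$, $I$, $I+(\ep-a)E$, have norm at most $1.2$. Hence $|D\Gamma_a-(I+\ep E)|\le1.44\cdot2\ep/10<\ep/2$. It follows that $p\mapsto X$ is a diffeomorphism for each $y$, with $|(\p_pX)^{-1}|\le2/\ep$.

Let $G^a(X,y)$ be the sum of the three actions along the orbit joining $y$ to $X$. By the first variation formula, its differential in $(X,y,a)$ is
\begin{equation}\label{PC}
dG=P\,dX-p\,dy+(K-K'\circ\psi)\big(\beta_K^{\ep-a}(y,p)\big)\,da .
\end{equation}
So $G^a$ is $C^2$, and $\p_X^2G^a=\p_pP(\p_pX)^{-1}$ and $\p_y^2G^a=(\p_pX)^{-1}\p_yX$ are bounded by $3/\ep$.

Let $G_K$, $G'$ and $G''$ be the functions so obtained for $\beta_K^\ep$, $\Gamma_0=\psi\beta_K^\ep$ and $\Gamma_\ep=\beta_{K'}^\ep\psi$ respectively. The bound on $G'-G''$ follows from \eqref{PC}, and \eqref{GK} is its special case $\psi=\mathrm{id}$, $K'=K^\circ$. By \eqref{PC} again, the graph of $d\,G^a(\cdot,y)$ is $\Gamma_a(T_y^*\R^d)$, and the graph of $-d\,G^a(x,\cdot)$ is $\Gamma_a^{-1}(T_x^*\R^d)$. Together with the additivity of the action, this gives the two identities.
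\end{proof}

\section{Viscosity solutions and iterated minmax}

\subsection{Continuous isotopies and their viscosity solutions}

A \emph{continuous isotopy} is a path $(\vp_t)_{0\le t\le T}$ in $\mathcal G$, continuous in the $C^1$ topology, with $\vp_0=\mathrm{id}$. We write
\[
\vp_s^t=\vp_t\circ\vp_s^{-1},\qquad \osc I=\sup_{s,t\in I}\|\vp_s^t\| .
\]
The quantity $\|\vp_s^t\|$ is comparable to the $C^1$ distance between $\vp_s$ and $\vp_t$. We call the isotopy $\gamma$-\emph{H\"older} if $\|\vp_s^t\|=O(|t-s|^\gamma)$. For a subdivision $\zeta=\{0=t_0<\dots<t_n=T\}$, put
\[
\omega(\zeta)=\max_i\,\osc[t_i,t_{i+1}].
\]
This tends to $0$ with $|\zeta|$. Let $N(r)$ be the least number of intervals of a subdivision with $\omega(\zeta)\le r$.

Subscripts $t$ denote time slices. For an $L$-Lipschitz datum $v$ and $\omega(\zeta)<1$, the \emph{iterated minmax} is
\[
u^\zeta_t=R_{t_i}^t\circ R_{t_{i-1}}^{t_i}\circ\dots\circ R_{0}^{t_1}v\quad(t_i\le t\le t_{i+1}),\qquad R_s^t:=R_{\vp_s^t}.
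\]

\begin{defn}\label{visc}
A \emph{classical solution} on $[s,t]$ is a family $f_\tau=(\vp_s^\tau)_*f$, where $f\in C^2(\R^d)$ is carried by $\vp_s^\tau$ for all $\tau\in[s,t]$. A continuous function $u$ is a \emph{viscosity subsolution} if, for every $s<t$ and every classical solution on $[s,t]$,
\[
u_s\le f_s\quad\Longrightarrow\quad u_t\le f_t .
\]
A function with this property for $s\in\zeta$ only is a $\zeta$-\emph{subsolution}. Supersolutions are defined by reversing the inequalities, and a solution is both.
\end{defn}

This is the definition of Lions and Souganidis \cite{LS,Se1}, written as a comparison property. For the flow of $H\in C^2_c$, the usual viscosity solution satisfies it by the usual comparison principle. By the uniqueness proved below, the two notions then agree.

\begin{prop}\label{compact}
The function $u^\zeta$ is a $\zeta$-solution. If $|\zeta_n|\to0$, a subsequence of $u^{\zeta_n}$ converges uniformly on $[0,T]\times\R^d$, and every such limit is a viscosity solution with datum $v$.
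\end{prop}

\begin{proof}
The first claim holds because each step is monotone and is exact on classical solutions.

The functions $u^\zeta_t$ are $L$-Lipschitz and equal to $v$ for $|x|\ge\Lambda$. Let $s\in\zeta$ and $\osc[s,t]\le\eta$, with $\eta$ small. Mollifying $u_s^\zeta$ at scale $\sqrt\eta$ gives $f$ with $|f-u^\zeta_s|\le L\sqrt\eta$ and $|D^2f|\le C/\sqrt\eta$. By \eqref{carry}, $f$ starts a classical solution on $[s,t]$. Comparing with it and using \eqref{small}, we get $|u_t^\zeta-u_s^\zeta|\le C\sqrt\eta$. Since $\omega(\zeta_n)\to0$, the Arzel\`a--Ascoli argument applies.

Let $u$ be a limit, and suppose $u_s\le f_s$ for a classical solution on $[s,t]$. If $s_n$ is the first point of $\zeta_n$ in $[s,t]$, then $u^{\zeta_n}_{s_n}\le f_{s_n}+o(1)$. Hence $u^{\zeta_n}_t\le f_t+o(1)$, and $u_t\le f_t$. The other inequality is symmetric.
\end{proof}

\subsection{A comparison estimate}

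A \emph{chain} on $\zeta$ is a family $(K_t)_{t\in\zeta}$ in $\mathcal K$ with $K_0=K^\circ$. Its \emph{variation} is
\[
V=\sum_i\big|K_{t_{i+1}}\circ\vp_{t_{i+1}}-K_{t_i}\circ\vp_{t_i}\big|_\infty .
\]

\begin{prop}\label{comp}
Let $\omega(\zeta)\le\eta$, where $0<\eta\le1/100$, and suppose that $\zeta$ has a chain of variation $V$. If $u$ is a $\zeta$-subsolution, $w$ is a $\zeta$-supersolution and $u_0\le v\le w_0$, then
\[
u_T-w_T\le10\,\eta\,(L^2+2V).
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{twist} with $\ep=10\eta$. As $\eta(1+3/\ep)<1$, any function with Hessian bounded by $3/\ep$ starts a classical solution on any interval $[s,t]$ of $\zeta$. Suppose that
\begin{equation}\label{doubled}
u_s(x)-w_s(y)\le G_{K_s}(x,y)+c\qquad\text{for all }x,y .
\end{equation}
Take $K=K_s$, $K'=K_t$, $\psi=\vp_s^t$ and $c'=c+\ep|K_t\circ\vp_t-K_s\circ\vp_s|_\infty$. For fixed $y$, the subsolution property gives
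\[
u_t(x)-w_s(y)\le G'(x,y)+c\le G''(x,y)+c' .
\]
For fixed $x$ this reads $w_s\ge u_t(x)-c'-G''(x,\cdot)$. The supersolution property then gives \eqref{doubled} at time $t$, with the constant $c'$.

At time $0$, \eqref{doubled} holds with $c=\ep L^2/2$. At time $T$ we take $x=y$ and use \eqref{GK}, together with
\[
|K_T-K^\circ|_\infty\le V+|K^\circ-K^\circ\circ\vp_T|_\infty\le V+\Lambda^2/2 .\qedhere
\]
\end{proof}

\begin{lem}\label{chain}
Let $\omega(\zeta)\le\eta$, where $0<\eta\le1/400$. There are a subdivision $\zeta_0\subset\zeta$ with $\omega(\zeta_0)\le4\eta$ and a chain on $\zeta_0$ with
\[
V\le C(d,\Lambda)\Big(\int_\eta^1\sqrt{N(r)}\,dr\Big)^2 .
\]
\end{lem}

\begin{proof}
Let $r_j=2^{j+1}\eta$ for $0\le j\le m$, where $1/2<r_m\le1$. Since $N$ is nonincreasing,
\[
J:=\sum_{j=0}^mr_j\sqrt{N(r_j)}\le2\int_\eta^1\sqrt{N(r)}\,dr .
\]
Take a subdivision realizing $N(r_j)$, and replace each of its points by the last point of $\zeta$ not exceeding it. The result $\sigma_j$ satisfies $\omega(\sigma_j)\le\eta+r_j+\eta r_j\le2r_j$. Put $\zeta_j=\bigcup_{i\ge j}\sigma_i$. Then $\omega(\zeta_j)\le2r_j$, and $\zeta_j\setminus\zeta_{j+1}$ has at most $N(r_j)$ points.

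Set $K_t=K^\circ$ for $t\in\zeta_m$, and proceed by downward induction on $j$. For $t\in\zeta_j\setminus\zeta_{j+1}$, let $s$ be the last point of $\zeta_{j+1}$ before $t$, and define
\[
g=K_s\circ\vp_t^s-K_s,\qquad K_t=K_s+g*\varrho_j .
\]
Here $g$ is $C^1$ and supported in $\B$, and $\varrho_j$ is a standard mollifier whose radius $l_j$ is chosen below.

Assume that $K_s\in\mathcal K$ for $s\in\zeta_{j+1}$, and let $M_j=\max_{t\in\zeta_j}|D(K_t-K^\circ)|_\infty$. We have $\|\vp_t^s\|\le4r_j$, $|D^2K_s|\le2$, and $|DK_s|\le M_{j+1}+\Lambda$ on $\B$. Therefore
\[
|Dg|_\infty\le4r_j(M_{j+1}+3\Lambda),\qquad M_j+3\Lambda\le(1+4r_j)(M_{j+1}+3\Lambda).
\]
As $M_m=0$ and $\sum_{j<m}r_j\le1$, this gives $|Dg|_\infty\le12e^4\Lambda r_j$. Hence, with $C_1=C_1(d,\Lambda)$,
\[
|D^2(K_t-K_s)|_\infty\le C_1r_j/l_j,\qquad
|K_t\circ\vp_t-K_s\circ\vp_s|_\infty=|g*\varrho_j-g|_\infty\le C_1r_jl_j .
\]
Choose $l_j=20C_1J/\sqrt{N(r_j)}$. Then $\sum_jC_1r_j/l_j\le1/20$, so $K_t\in\mathcal K$ and the induction continues.

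The variation on $\zeta_m$ is at most $N(r_m)\Lambda^2/2\le2\Lambda^2J^2$. By the triangle inequality, passing from $\zeta_{j+1}$ to $\zeta_j$ increases it by at most $2C_1r_jl_j$ for each new point. Thus
\[
V\le2\Lambda^2J^2+2C_1\sum_jN(r_j)r_jl_j\le(2\Lambda^2+40C_1^2)J^2 .\qedhere
\]
\end{proof}

\subsection{One space dimension}

Here $d=1$, and convergence means uniform convergence as $|\zeta|\to0$. By \eqref{small} and nonexpansiveness, adding a fixed number of points to $\zeta$ changes $u^\zeta$ by $O(\omega(\zeta))$. So we may suppose that $\zeta$ contains any prescribed finite set. In particular, convergence for all data on consecutive intervals implies convergence on their union. We therefore assume that $\osc[0,T]\le1/4$.

For $a\in\R$, let $f^a_t$ be the classical solution on $[0,T]$ with $f^a_0(x)=ax$. It satisfies $|(f^a_t)''|\le1$. Let $\mathrm a_t(x,p)$ be the second component of $\vp_t^{-1}(x,p)$, so that $\p_p\mathrm a_t\ge3/4$. The \emph{label} at time $t$ of a Lipschitz function $g$ is the function $\mathrm a_t(x,g'(x))$, defined almost everywhere. It has three evident properties:
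\begin{itemize}
\item $(g-f^a_t)'$ has the sign of the label minus $a$;
\item $g$ is $L$-Lipschitz if and only if its label is bounded by $L$;
\item two functions which agree near $-\infty$ differ by at most twice the $L^1$ distance of their labels.
\end{itemize}

\begin{lem}\label{mono}
If $g$ has a monotone label at time $s$, then the iterated minmax starting from $g$ at time $s$ converges. The limit has a monotone label at all later times.
\end{lem}

\begin{proof}
Suppose that the label is nondecreasing; the other case is symmetric. Given $x$, take $(y,p)$ as in (R2) for $R_s^tg(x)$, and let $a=\mathrm a_s(y,p)$. This number lies between the one-sided limits of the label at $y$, so $g-f^a_s$ attains its minimum $c$ at $y$. By (R1) and (R2), $R_s^tg\ge f_t^a+c$, with equality at $x$.

This has two consequences. First, any supersolution $w$ with $w_s\ge g$ satisfies $w_t\ge R_s^tg$. Second, $R_s^tg$ has a nondecreasing label. Indeed, if $f_t^{a_i}+c_i$ touches it from below at $x_i$, with $x_1<x_2$, then $f_t^{a_2}-f_t^{a_1}$ cannot be strictly decreasing, so $a_1\le a_2$.

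By induction, every such $w$ lies above every iterated minmax of $g$. By Proposition~\ref{compact}, each subsequential limit then lies above every other, so they coincide. Monotonicity of the label passes to the limit by Helly's theorem.
\end{proof}

Call a step function with finitely many steps $\ep$-\emph{spread} if each step on which it has a local extremum has length at least $\ep$.

\begin{lem}\label{glue}
Given $\ep$ and $L$, there is $\tau>0$ such that the following holds for all $s$. If $g$ is $L$-Lipschitz and has an $\ep$-spread label at time $s$, then its iterated minmax converges on $[s,s+\tau]\cap[0,T]$. The label of the limit is constant near $\pm\infty$, and its total variation does not change with time.
\end{lem}

\begin{proof}
Choose one point in each extremal step, including the two unbounded ones, at distance at least $\ep/2$ from the ends of the step. Call these points $x_1<\dots<x_n$, and put $x_0=-\infty$, $x_{n+1}=+\infty$. For $1\le j\le n$ we have $g=f_s^{a_j}+c_j$ on $|x-x_j|\le\ep/2$. For $0\le j\le n$, let $g_j$ equal $g$ between $x_j$ and $x_{j+1}$, with its label continued by constants outside. Each $g_j$ has a monotone label.

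Fix $b\ge0$ of class $C^2$, with $b''$ bounded, $b=0$ on $[-\ep/4,\ep/4]$, and $b(x)\ge2L|x|$ for $|x|\ge\ep/2$. Then $g$, $g_{j-1}$ and $g_j$ lie between the two functions $f_s^{a_j}+c_j\pm b(\cdot-x_j)$. Choose $\tau$ so that, on time intervals of length $\tau$, these two functions start classical solutions and the isotopy moves points by at most $\ep/8$. Both classical solutions equal $f_t^{a_j}+c_j$ on $|x-x_j|\le\ep/8$. Hence so do all iterated minmaxes of $g$, $g_{j-1}$ and $g_j$.

By (R1) and induction on the number of steps, the iterated minmaxes of $g$ and $g_j$ agree between $x_j-\ep/8$ and $x_{j+1}+\ep/8$. Lemma~\ref{mono} now gives convergence. The label of the limit equals $a_j$ near $x_j$, is monotone between consecutive $x_j$, and is constant on the two outer half-lines.
\end{proof}

\begin{prop}\label{dim1}
If $d=1$, then $u^\zeta$ converges for every continuous isotopy and every Lipschitz $v$.
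\end{prop}

\begin{proof}
By (R1) and \eqref{small}, the operators are nonexpansive for the supremum norm on $[-2\Lambda,2\Lambda]$, and they change nothing outside $[-\Lambda,\Lambda]$. So we may assume that $v$ is piecewise affine with finitely many pieces. Let $V_0$ be the total variation of $v'$.

Let $a$ be a function of bounded variation, constant near $\pm\infty$, with $|a|\le L$. We claim that for any $\ep,\delta>0$ there is an $\ep$-spread $\tilde a$ with $|\tilde a|\le L$, $\mathrm{TV}(\tilde a)\le \mathrm{TV}(a)$ and
\begin{equation}\label{clip}
\|a-\tilde a\|_{L^1}\le\delta+\ep\,\big(\mathrm{TV}(a)-\mathrm{TV}(\tilde a)\big).
\end{equation}
Indeed, first approximate $a$ within $\delta$ by a step function of no larger variation. If an extremal step is shorter than $\ep$, move its value to the nearer of the two adjacent values. A move of height $h$ costs at most $\ep h$ in $L^1$, lowers the variation by $2h$, and reduces the number of steps. So the process stops, and \eqref{clip} holds.

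Fix $\ep$, and take $\tau$ from Lemma~\ref{glue}. Starting from $v$, construct a function $U$ as follows. At each time $i\tau$, replace the current label as in \eqref{clip}, without changing the function near $-\infty$, and with the numbers $\delta$ summing to at most $\ep$. Then follow the limit given by Lemma~\ref{glue} until time $(i+1)\tau$. The losses of variation add up to at most $V_0$, so the jumps of $U$ add up to at most $2\ep(V_0+1)$. By nonexpansiveness,
\[
\limsup_{|\zeta|\to0}|u^\zeta-U|_\infty\le2\ep(V_0+1).
\]
Since $\ep$ is arbitrary, $u^\zeta$ is Cauchy.
\end{proof}

\subsection{Convergence of the iterated minmax}

\begin{thm}\label{main}
Let $\vp$ be a continuous isotopy and let $v$ be $L$-Lipschitz. In each of the following cases, $u^\zeta$ converges uniformly on $[0,T]\times\R^d$, as $|\zeta|\to0$, to a viscosity solution $u$ with datum $v$.
\begin{itemize}
\item[\rm(i)] $N(r)=o(r^{-3})$ as $r\to0$. In this case $u$ is the only viscosity solution with datum $v$, and
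\begin{equation}\label{rate}
|u^\zeta-u|_\infty\le C(d,\Lambda,L)\,\eta\,\Big(\int_\eta^1\sqrt{N(r)}\,dr\Big)^2\qquad\text{if }\ \omega(\zeta)\le\eta,\quad 0<\eta\le\tfrac1{400}.
\end{equation}
\item[\rm(ii)] $\vp$ is continuous in the $C^2$ topology. Again $u$ is unique, and $|u^\zeta-u|_\infty=O(\omega(\zeta))$.
\item[\rm(iii)] $d=1$.
\end{itemize}
In particular, for a $\gamma$-H\"older isotopy with $\gamma>1/3$,
\[
|u^\zeta-u|_\infty=
\begin{cases}
O(|\zeta|^{3\gamma-1}),&1/3<\gamma<1/2,\\
O(|\zeta|^{1/2}\log^2|\zeta|),&\gamma=1/2,\\
O(|\zeta|^{\gamma}),&1/2<\gamma\le1 .
\end{cases}
\]
\end{thm}

\begin{proof}
Let $u$ be any viscosity solution with datum $v$; one exists by Proposition~\ref{compact}. Both $u$ and $u^\zeta$ are $\zeta_0$-solutions for every $\zeta_0\subset\zeta$. It suffices to estimate their difference at time $T$, since the same argument applies on $[0,t]$ to the subdivision $(\zeta\cap[0,t])\cup\{t\}$.

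(i) Lemma~\ref{chain} and Proposition~\ref{comp} give \eqref{rate}. If $N(r)=o(r^{-3})$, the integral is $o(\eta^{-1/2})$. So $u^\zeta\to u$, which also proves uniqueness. For a $\gamma$-H\"older isotopy, use $N(r)=O(r^{-1/\gamma})$ and $\eta=C|\zeta|^\gamma$.

(ii) There is $\tau>0$ such that $K^\circ\circ\vp_t^s\in\mathcal K$ for $|t-s|\le\tau$. Put $s(t)=\tau\lfloor t/\tau\rfloor$ and $K_t=K^\circ\circ\vp_t^{s(t)}$. Then $K_t\circ\vp_t=K^\circ\circ\vp_{s(t)}$, so this chain has variation at most $T\Lambda^2/(2\tau)$ on any $\zeta$. Apply Proposition~\ref{comp}.

(iii) Combine Propositions~\ref{dim1} and~\ref{compact}.
\end{proof}

\begin{rem}
If $H\in C^2_c(T^*\R^d)$ and $W$ is $\gamma$-H\"older, the isotopy of \eqref{spde} is $\gamma$-H\"older. So (i) applies almost surely to Brownian motion, and to fractional Brownian motion of Hurst index above $1/3$. If $H\in C^3_c$, then (ii) applies to every continuous $W$. In case (iii) we make no claim of uniqueness.
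\end{rem}

\appendix
\section{An example of divergence}

\begin{thm}\label{counter}
Let either $d\ge2$ and $0<\alpha<1$, or $d\ge4$ and $\alpha=1$. Let $\gamma<\alpha/(2+\alpha)$. For some $\Lambda$, there are a Lipschitz datum $v$ and a continuous isotopy of smooth diffeomorphisms on $[0,1]$ with the following properties.
\begin{itemize}
\item[\rm(a)] The isotopy is $\gamma$-H\"older, is bounded in $C^{1,\alpha}$, and satisfies $N(r)=O(r^{-1-2/\alpha})$.
\item[\rm(b)] There are subdivisions $\zeta_n^\pm$ with $|\zeta_n^\pm|\to0$ and
\[
\limsup_n u^{\zeta_n^-}(1,0)\le0<\liminf_n u^{\zeta_n^+}(1,0).
\]
\end{itemize}
In particular, by Proposition~\ref{compact}, there are two distinct viscosity solutions with datum $v$.
\end{thm}

Taking $\alpha$ close to $1$ gives every exponent $\gamma<1/3$ in every dimension $d\ge2$. Taking $\alpha=1$ shows that, in Theorem~\ref{main}, one cannot replace $o$ by $O$ in (i), nor continuity in $C^2$ by boundedness in (ii).

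The datum is a singular saddle. At each scale, the isotopy raises a barrier lying under the saddle, and then repairs the effect of this on the saddle itself. The subdivision $\zeta_n^+$ omits the repair at the finest scale that it sees, and the resulting gain is passed up through all the coarser scales.

Below, $B_r$ is the open ball of radius $r$ about $0$ in $\R^d$, and $\chi$ is a smooth function with $\one_{B_1}\le\chi\le\one_{B_2}$.

\subsection{Saddles}

Split $x=(x',x'')$, where both factors have dimension at least $1$, and at least $2$ if $\alpha=1$. Let $q(x)=|x'|^2-|x''|^2$ and
\[
v(x)=q(x)\,|x|^{-\alpha}.
\]
For $\alpha=1$ this is a classical example in the theory of homogeneous solutions of elliptic equations; see \cite{HNY}. Writing $v=|x|^{2-\alpha}\cos2\vartheta$, one finds $|dv|\le2|x|^{1-\alpha}$. For $\alpha<1$, one makes $v$ globally Lipschitz at the end by changing it outside $B_{2\Lambda}$, which does not affect $u^\zeta(1,0)$.

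\begin{lem}\label{saddle}
The Hessian of $v$ has a negative eigenvalue at each $x\ne0$. There are $\delta>0$ and $W\in C^\infty(\R^d)$ such that, with $\underline v=v-\delta|x|^{2-\alpha}$:
\begin{itemize}
\item $W=\underline v$ outside $B_{1/4}$;
\item $D^2W$ has a positive eigenvalue everywhere, and so does $D^2\underline v$ away from $0$;
\item $dW(0)\ne0$, and $|dW(0)|>2$ if $\alpha=1$.
\end{itemize}
\end{lem}

\begin{proof}
For $\ep\ge0$ and $r=|x|$, let $F=(\ep^2+r^2)^{1-\alpha/2}-\ep^{2-\alpha}$ and $V_\ep=qF/r^2$. Then $V_0=v$, and $V_\ep$ is smooth for $\ep>0$. We claim that $D^2V_\ep(x)$ has eigenvalues of both signs whenever $(x,\ep)\ne0$. This is clear at $x=0$, so let $r>0$. Since $F$ is concave in $r^2$, we have $rF'\le2F$.

If $\alpha<1$, then $F''>0$ and $(F/r)'>0$. Take a plane through $x$ spanned by one vector of each factor. There $V_\ep=F\cos2\vartheta$ in polar coordinates, with Hessian determinant
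\[
F''\,(F'/r-4F/r^2)\cos^22\vartheta-4\big((F/r)'\big)^2\sin^22\vartheta<0 .
\]
If $\alpha=1$, take a unit vector $e\perp x$ in the first factor. Then
\[
\p_e^2V_\ep=2F/r^2+q\,(rF'-2F)/r^4\ge F'/r>0 ,
\]
and the second factor is symmetric. This proves the claim.

By homogeneity in $(x,\ep)$ and compactness, there is $\delta>0$ such that the Hessian of $\underline V_\ep=V_\ep-\delta F$ has a positive eigenvalue for all $(x,\ep)\ne0$. If $|x_*'|=|x_*''|\neq0$, then $|d\underline v(x_*)|>2|x_*|^{1-\alpha}$. Take such a point $x_*$ small, then $\ep>0$ much smaller, and put
\[
W(x)=\chi(8x)\,\underline V_\ep(x+x_*)+(1-\chi(8x))\,\underline v(x).
\]
On the transition annulus $W$ is $C^2$-close to $\underline v$, so it has the required properties.
\end{proof}

\subsection{Loops which raise or lower a function}

The \emph{coordinates at scale} $\rho$ are
\[
X=x/\rho,\qquad P=p/\rho^{1-\alpha},\qquad\text{with }\ \mu:=\rho^\alpha ;
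\]
values of functions and of Hamiltonians are divided by $\rho^{2-\alpha}$. This change preserves (H-J), $v$ and $\underline v$. We transport the minmax operators to these coordinates, where (R1), (R2) and (R4) keep their form. We shall use the Hamiltonians
\begin{equation}\label{ham}
h_{i,l}(X,P)=\kappa\mu^2\chi_i(X,P)\cos\Big(\frac{P\cdot e_i}{\mu}+\frac{2\pi l}3\Big),\qquad l=0,1,2,
\end{equation}
where $\kappa$, the unit vectors $e_i$ and the smooth cut-off functions $0\le\chi_i\le1$ do not depend on $\rho$. In the original coordinates their derivatives of order $j$ are $O(\rho^{2+\alpha-j})$. So their flows $\psi$, for times in $[-1,1]$, satisfy
\begin{equation}\label{size}
\|\psi\|=O(\rho^\alpha),\qquad|D^2\psi|_\infty=O(\rho^{\alpha-1}),
\end{equation}
and are bounded in $C^{1,\alpha}$.

The \emph{loop} of $h$ follows the flow of $h$ for time $1$ and then retraces it. A \emph{word} $\mathbf Q$ is a finite succession of loops. We write $\mathbf Qw$ for the iterated minmax of $w$ along a subdivision containing the end points and turning points of these loops. Every statement about $\mathbf Qw$ is meant for all such subdivisions. Since $\p_Ph=O(\mu)$, (R1) gives
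\begin{equation}\label{local}
w_1\le w_2\ \text{ on }X+B_{C\mu}\quad\Longrightarrow\quad\mathbf Qw_1(X)\le\mathbf Qw_2(X),
\end{equation}
with $C$ independent of $\mu$. The same holds for any part of the word.

\begin{lem}\label{loop}
Let $U\subset\R^d$ be open, $f\in C^2(U)$, and let $Z\subset U$ be a compact set at each point of which $D^2f$ has a positive eigenvalue. Let $O\subset\Pi^{-1}(U)$ be a neighbourhood of the graph of $df|_Z$. There are $\nu>0$ and a word $\mathbf Q$ of Hamiltonians \eqref{ham}, supported in $O$, such that for all small $\mu$
\[
\mathbf Qw\ge w+\mu^2\one_Z
\]
for every locally Lipschitz $w$ which is $C^2$ on $U$ and satisfies $|d(w-f)|+|D^2(w-f)|\le\nu$ there. With a negative eigenvalue in place of a positive one, we get $\mathbf Qw\le w-\mu^2\one_Z$.
\end{lem}

\begin{proof}
For a ball $D$, let $kD$ be the concentric ball $k$ times as large. Choose finitely many closed balls $D_i$ and unit vectors $e_i$ such that the $\frac12D_i$ cover $Z$, $3D_i\subset U$, $\p_{e_i}^2f>0$ on $3D_i$, and the graph of $df|_{D_i}$ lies in $O$. Let $\chi_i$ equal $1$ near this graph and have compact support in $O\cap\Pi^{-1}(2D_i)$. The word consists of the loops of the $h_{i,l}$ in lexicographic order.

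Fix $i$ and write $e=e_i$, $\xi^\perp=\xi-(\xi\cdot e)e$. For small $\nu$ there are $c,C>0$, independent of $i$ and $w$, with the following property. If $X_0\in2D_i$, $P_0=dw(X_0)$ and $X_0+\xi\in3D_i$, then
\[
w(X_0+\xi)\ge w(X_0)+P_0\cdot\xi+c(\xi\cdot e)^2-C|\xi^\perp|^2 .
\]
Hence, for each $\sigma\in\R$, we have $w\ge g_\sigma$ on $3D_i$, where
\[
g_\sigma(X_0+\xi)=w(X_0)+P_0\cdot\xi-C|\xi^\perp|^2+\sigma\,\xi\cdot e-\sigma^2/(4c).
\]

\emph{No loss.} The flow of $h=h_{i,l}$ carries $g_\sigma$ for times in $[-1,1]$. Indeed, its linearized equations have the form
\[
\dot\xi=O(1)\,(\varpi\cdot e)\,e+O(\mu)|(\xi,\varpi)|,\qquad\dot\varpi=O(\mu)|(\xi,\varpi)| .
\]
A tangent vector $(\xi,\varpi)$ to the graph of $dg_\sigma$ has $\varpi\cdot e=0$ and $|\varpi|\le2C|\xi|$. By Gronwall's lemma $\varpi\cdot e$ remains $O(\mu)|\xi(0)|$, and so does $\xi-\xi(0)$. The projected flow thus differs from the identity by a contraction.

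It follows that each loop of index $i$ returns $g_\sigma$ to itself. By \eqref{local}, applied to $g_0$, it does not decrease $w$ at $X_0$. Outside $2D_i$ it changes nothing, by (R2). So each loop takes $w$ to a function $\ge w$.

\emph{Gain.} Let $X_0\in D_i$. Choose $l$ so that $\vartheta=P_0\cdot e/\mu+2\pi l/3$ satisfies $\cos\vartheta\ge1/2$. In what follows, ``near $X_0$'' means on a ball about $X_0$ whose radius is independent of $\mu$, $X_0$ and $w$.

Near $X_0$, the graphs of $dg_0$ and $dg_{\pm\pi\mu}$ stay in $\{\chi_i=1\}$ during the flow, and $P\cdot e$ is constant on each of them. So, near $X_0$, the first half of the loop of $h_{i,l}$ adds $\kappa\mu^2\cos\vartheta$ to both $g_{\pi\mu}$ and $g_{-\pi\mu}$. At the turning point the iterated minmax lies above both results near $X_0$, hence above their mean
\[
g_0+\mu^2\big(\kappa\cos\vartheta-\pi^2/(4c)\big).
\]
The second half of the loop adds $\kappa\mu^2\cos\vartheta$ to $g_0$ near $X_0$. With $\kappa=1+\pi^2/(4c)$, the outcome is $\ge g_0+\mu^2$ near $X_0$. The remaining loops of index $i$ preserve this inequality.

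Thus the three loops of index $i$ take $w$ to a function $\ge w+\mu^2\one_{D_i}$. By \eqref{local} and the absence of loss, the later loops preserve the inequality $\ge w+\mu^2$ on $\frac12D_i$. This proves the first statement. For the second, reverse the inequalities and choose $\cos\vartheta\le-1/2$.
\end{proof}

\subsection{Blocks}

If $\alpha<1$, put $Z_0=\overline B_2$ and $H_0=0$. If $\alpha=1$, choose $\theta_0\in(0,1)$ with $|dW|>2$ on $\overline B_{2\theta_0}$, and put $Z_0=\overline B_2\setminus B_{\theta_0}$. In this case choose also a smooth $H_0(x,p)\le0$, compactly supported in $\{|p|>2\}$ and equal to $-1$ near $\overline B_1\times dW(\overline B_{2\theta_0})$. In both cases, by (R2), the minmax operators of the flow of $H_0$ fix $v$.

Take $M\ge2$ with $|dW(X)|\le M(1+|X|)^{1-\alpha}$. For some small $\theta\in(0,1)$, the graph of $dW|_{Z_0}$ is disjoint from
\[
\Omega=\{|X|\le\theta,\ |P|\le3M\theta^{1-\alpha}\}.
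\]
For $\alpha<1$ this is because $dW(0)\ne0$, and for $\alpha=1$ because $0\notin Z_0$. Let $\mathbf S$ be the raising word of Lemma~\ref{loop} for $f=W$, $Z=Z_0$, $U=B_3$ and $O=\Pi^{-1}(B_3)\setminus\Omega$. By (R4), there is an integer $n_0$, independent of $\mu$, such that $|\mathbf Sw-w|\le n_0\mu^2$ for all $w$.

Next choose an integer $m$ so large that
\[
\lambda:=m^{-1/(2+\alpha)}\le\theta/5,\qquad\gamma\le\frac{\alpha}{2+\alpha}\cdot\frac{\log m}{\log(m+1)} .
\]
Let $Z_1=\{\lambda\le|X|\le4\}$ and $U_1=\{\lambda/2<|X|<5\}$. Let $b$ be smooth, with $0\le b\le\one_{Z_1}$ and $b=1$ on $\{\theta/2\le|X|\le3\}$.

Suppose that $w$ is $3M\theta^{1-\alpha}$-Lipschitz on $B_\theta$. The graph of $\p w$ over $B_\theta$ then lies in $\Omega$, where the flows of $\mathbf S$ are the identity and have zero action. Applying (R2) step by step, we get $\mathbf Sw=w$ on $B_{\theta-C\mu}$. Also $\mathbf Sw=w$ outside $B_3$. So, for small $\mu$,
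\begin{equation}\label{damage}
|\mathbf Sw-w|\le n_0\mu^2b .
\end{equation}

The graphs of $dv$ and $d\underline v$ over $U_1$ are disjoint. Using $Z_1$ and $U_1$ in Lemma~\ref{loop}, take a lowering word $\mathbf T^-$ for $v$ whose support avoids the graph of $d\underline v$, and a raising word $\mathbf T^+$ for $\underline v$ whose support avoids the graph of $dv$. By (R2), $\mathbf T^+$ fixes $v$, and $\mathbf T^-$ fixes every function whose differential on $U_1$ is close enough to $d\underline v$.

The \emph{block} $\mathbf B$ consists of $\mathbf S$, then $n_0$ copies of $\mathbf T^-$, then $n_0+1$ copies of $\mathbf T^+$.

\begin{lem}\label{block}
There is $\nu'>0$ such that, for small $\mu$,
\[
\mathbf Bv\le v\qquad\text{and}\qquad\mathbf Bw\ge w+\mu^2\one_{Z_1}
\]
whenever $w$ is $3M\theta^{1-\alpha}$-Lipschitz on $B_\theta$, is $C^2$ on $U_1$, and satisfies $|d(w-\underline v)|+|D^2(w-\underline v)|\le\nu'$ there.
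\end{lem}

\begin{proof}
By \eqref{damage}, $\mathbf Sv\le v+n_0\mu^2b$. For $1\le j\le n_0$, Lemma~\ref{loop} gives $\mathbf T^-(v+j\mu^2b)\le v+(j-1)\mu^2b$. Since $\mathbf T^+v=v$, the first inequality follows by monotonicity.

Likewise $\mathbf Sw\ge w-n_0\mu^2b$, and $\mathbf T^-$ fixes the right-hand side. The first $n_0$ copies of $\mathbf T^+$ bring it above $w$, and the last one adds $\mu^2\one_{Z_1}$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

\emph{The isotopy.} All the choices above being made, take $\rho_0$ small and put
\[
\rho_k=\lambda^k\rho_0,\qquad\tau_k=\rho_k^{2+\alpha}=m^{-k}\tau_0 .
\]
A gain of $\mu^2$ at scale $\rho_k$ is a gain of $\tau_k$ in the original coordinates.

Call $[0,1]$ the interval of level $0$. Cut each interval of level $k$ into $m+1$ equal parts. The first $m$ are intervals of level $k+1$. On the last one, which we call a block of level $k$, run the word $\mathbf B$ at scale $\rho_k$ with constant speed. Let $\ell_t$ be the current value of the loop being run, and let $\ell_t=\mathrm{id}$ outside the blocks.

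Let $\sigma$ be the Cantor function which starts at $0$, is constant on blocks, and increases by $\tau_k$ across each interval of level $k$. With $\Phi^s$ the flow of $H_0$, put
\[
\vp_t=\ell_t\circ\Phi^{\sigma(t)}.
\]
Within a block, the increments of $\vp$ are those of the word. The increment across an interval of level $k$, with or without its final block, is $\Phi^{\tau_k}$.

\medskip
\emph{Proof of} (a). By \eqref{size}, the maps $\vp_t$ are bounded in $C^{1,\alpha}$, and they are supported in a fixed ball. The oscillation on an interval of level $k$ is $O(\rho_k^\alpha)$. On a subinterval filling a fraction $\varepsilon$ of a block of level $j$, it is $O(\varepsilon\rho_j^\alpha)$.

Since $\lambda^{-\alpha}\le m+1$, the uniform subdivision of step $(m+1)^{-k}$ has $\omega=O(\rho_k^\alpha)$. By the choice of $m$, the isotopy is therefore $\gamma$-H\"older.

Now keep the intervals of level $k$ whole, and cut each block of level $j<k$ into $\lceil\lambda^{-\alpha(k-j)}\rceil$ equal parts. Again $\omega=O(\rho_k^\alpha)$, and the number of intervals is at most
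\[
m^k+2\sum_{j<k}m^j\lambda^{-\alpha(k-j)}=m^k\Big(1+2\sum_{j<k}\lambda^{2(k-j)}\Big)=O(\rho_k^{-2-\alpha}).
\]
Hence $N(r)=O(r^{-1-2/\alpha})$.

\medskip
\emph{Proof of} (b). Let $\zeta_n^-$ keep the intervals of level $n$ whole, and subdivide each block of level $<n$ with mesh at most $(m+1)^{-n}$, including all end points and turning points of loops. To obtain $\zeta_n^+$, add the end points and turning points of the loops of $\mathbf S$ in each block of level $n$. Both meshes are at most $(m+1)^{-n}$.

Along $\zeta_n^-$ we apply only complete blocks and the operator $R_{\Phi^{\tau_n}}$, which fixes $v$. By Lemma~\ref{block}, $u^{\zeta_n^-}(1,0)\le v(0)=0$.

For $\zeta_n^+$, put $W_n(x)=\rho_n^{2-\alpha}W(x/\rho_n)$ and $\chi^j(x)=\chi(x/\rho_j)$. For $k\le n$, let $\mathcal W_k$ be the set of functions
\[
w=W_n+\sum_{j=1}^kc_j\chi^j,\qquad0\le c_j\le\tau_{j-1}.
\]
In the coordinates at scale $\rho_k$, the terms $c_j\chi^j$ with $j<k$ are constant on $B_5$. Those with $j=k$ or $j=k+1$ are $O(\mu^2)$ in $C^2$, with a constant independent of $k$, $n$ and $\rho_0$. If $k<n$, then in the same coordinates $W_n$ equals $\underline v$ on $U_1$ and is $2M\theta^{1-\alpha}$-Lipschitz on $B_\theta$. So, if $\rho_0$ is small enough, Lemma~\ref{block} applies at scale $\rho_k$ to every element of $\mathcal W_{k+1}$ for $k<n$, and Lemma~\ref{loop} applies to $\mathbf S$ at scale $\rho_n$ and every element of $\mathcal W_n$.

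We prove the following claim by downward induction on $k$.
\begin{quote}
\emph{Across an interval of level $k\le n$, the iterated minmax along $\zeta_n^+$ takes each $w\in\mathcal W_k$ to a function $\ge w+\tau_k\chi^k$.}
\end{quote}

For $k=n$ we apply $R_{\Phi^{\tau_n}}$, then $\mathbf S$, then the identity. If $\alpha<1$, the first step is trivial, and the claim is Lemma~\ref{loop} with $Z_0=\overline B_2$.

If $\alpha=1$, then $|D^2w|=O(1/\rho_n)$, while $\|\Phi^s\|=O(\rho_n^3)$ for $0\le s\le\tau_n$. So the first step follows a classical solution, whose time derivative is $-H_0\ge0$. For $|x|\le2\theta_0\rho_n$, the point $(x,dw(x))$ lies in the interior of $\{H_0=-1\}$, and the gain there is exactly $\tau_n$. At scale $\rho_n$, the result of this step is thus $\ge w+\mu^2\one_{B_{2\theta_0}}$. After $\mathbf S$ it is $\ge w+\mu^2\one_{Z_0}$ by Lemma~\ref{loop}, and $\ge w+\mu^2$ on $B_{\theta_0}$ by \eqref{local}. This proves the claim for $k=n$.

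Let $k<n$ and $w\in\mathcal W_k$. The functions $w+i\tau_{k+1}\chi^{k+1}$, $0\le i\le m$, belong to $\mathcal W_{k+1}$. By induction, the $m$ subintervals take $w$ to a function $\ge w+\tau_k\chi^{k+1}$. By Lemma~\ref{block}, the final block takes this to a function
\[
\ge w+\tau_k\chi^{k+1}+\tau_k\one_{\{\rho_{k+1}\le|x|\le4\rho_k\}}\ge w+\tau_k\chi^k .
\]
The claim is proved.

Finally, $v\ge W_n-C\rho_n^{2-\alpha}$ everywhere, because $W_n=\underline v\le v$ outside $B_{\rho_n}$. The claim with $k=0$ gives
\[
u^{\zeta_n^+}(1,0)\ge W_n(0)+\tau_0-C\rho_n^{2-\alpha},
\]
and the right-hand side tends to $\tau_0>0$. \qed

\end{document}
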